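# An energy proof of the quantitative Wiener criterion for the heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the Evans–Gariepy criterion for the heat equation and of S. Kim's quantitative form of it. We divide a subsolution by its Gaussian $L^2$ norm on each time slice and use the quotient to build test functions for thermal capacity. This bounds the Wiener sum directly by the logarithm of the reciprocal of that norm. No Harnack inequality and no iteration over scales is used.

## 1. The theorem and what is new

Let $P=\partial_t-\Delta$ on $\mathbb R^{d+1}$, where $d\ge1$. Let $\Gamma(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ for $t>0$, and $\Gamma=0$ for $t\le0$. For $z=(t,x)$ put $|z|=\max\{|x|,\sqrt{|t|}\}$. The thermal capacity of a compact set $K$ is
$$\operatorname{cap}(K)=\sup\{\mu(K):\ \mu\ge0,\ \operatorname{supp}\mu\subset K,\ \Gamma*\mu\le1\}.$$
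The heat balls and the compact heat annuli are
$$\mathcal E(z_0,r)=\{\zeta:\Gamma(z_0-\zeta)>(4\pi r)^{-d/2}\},\qquad \mathcal A(z_0,r)=\overline{\mathcal E(z_0,r)}\setminus\mathcal E(z_0,r/2).$$

Let $\Omega\subset\mathbb R^{d+1}$ be bounded and open, and let $z_0\in\partial\Omega$. Write $H_\varphi$ for the Perron solution in $\Omega$ with data $\varphi\in C(\partial\Omega)$. The point $z_0$ is *regular* if $H_\varphi(z)\to\varphi(z_0)$ as $z\to z_0$, for every such $\varphi$. Set
$$\mathscr W_n=\sum_{j=1}^n2^{jd/2}\operatorname{cap}\big(\mathcal A(z_0,2^{-j})\setminus\Omega\big),$$
with $\mathscr W_n=0$ for $n\le0$, and
$$\omega_\varphi(r)=\sup_{\zeta\in\partial\Omega,\ |\zeta-z_0|\le r}|\varphi(\zeta)-\varphi(z_0)|,\qquad N(z)=\lfloor\log_2|z-z_0|^{-2}\rfloor .$$
Throughout, $C$ and $c$ denote positive constants that depend only on $d$.

**Theorem** (Evans–Gariepy [EG], Kim [K]). *The point $z_0$ is regular if and only if $\mathscr W_n\to\infty$. Moreover, for all $\varphi\in C(\partial\Omega)$ and $z\in\Omega$,*
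$$|H_\varphi(z)-\varphi(z_0)|\le\inf_{m\ge1}\Big\{\omega_\varphi(2^{-m/2})+C\|\varphi\|_\infty e^{-c(\mathscr W_{N(z)}-\mathscr W_{m-1})_+}\Big\},\tag{1}$$
*where $m$ ranges over integers. In particular,*
$$|H_\varphi(z)-\varphi(z_0)|\le \omega_\varphi\big(e^{-c\mathscr W_{N(z)}}\big)+C\|\varphi\|_\infty e^{-c\mathscr W_{N(z)}}.\tag{2}$$

### Previous work

Lanconelli [L] proved that divergence of the series is necessary for regularity. Evans and Gariepy [EG] proved that it is sufficient, by means of a strong Harnack inequality that holds up to the tip of a heat ball. Uchiyama [U] later gave a probabilistic proof of the criterion.

The estimates (1) and (2) are due to Kim [K], whose proof of the full theorem is the simplest we know of. Its core has four parts:

1. the strong Harnack inequality, proved with a barrier and a Harnack chain;
2. a capacitary packing estimate, proved with that inequality, duality for capacity and the maximum principle;
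3. a contraction inequality on nested cylinders, proved with Dirichlet heat kernels;
4. a stopping-time iteration over blocks of scales.

The recent extensions to other operators by Jung, Kim and Lee [JKL] and by Garofalo [G] also rest on strong Harnack inequalities.

### What is new

The new contribution is the proof in Section 3, which replaces all four parts by one test-function computation. Its tools are integration by parts and the Gaussian Poincaré inequality, whose short proof we include.

Suppose that $0\le v\le1$, $Pv\le0$ and $v=0$ on $K$. Let $M(t)$ be the $L^2$ norm of $v(t,\cdot)$ with respect to the backward heat kernel. The function $w=1-v/M$ equals $1$ on $K$, so it can be used to bound capacities of subsets of $K$. Its energy at time $t$ is at most a constant times $-M'/M$. Integrating in time bounds the Wiener sum by $C+C\log(1/M)$, which is already the exponential estimate.

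Several ingredients are classical. Energy proofs of elliptic Wiener estimates, and the summation of capacities over dyadic level sets, go back to Maz'ya [M1, M2]. Energy methods gave sufficient conditions for parabolic boundary regularity in [Z, BM]. The use of the Gaussian Poincaré inequality in parabolic regularity goes back to Nash [N], and $M$ is the norm that appears in Poon's frequency function [P]. The smoothing step and the geometric sum (12) below also appear in [K]. Section 4 follows [K] and [L], and is included to make the proof complete.

## 2. Preliminaries

### Standard facts

For compact $K$, let $R_K$ be the infimum of all nonnegative supercaloric functions on $\mathbb R^{d+1}$ that are at least $1$ on $K$. We call these functions *admissible* for $K$. Let $\hat R_K$ be the lower semicontinuous regularization of $R_K$. By definition, $0\le\hat R_K\le R_K\le1$, $R_K=1$ on $K$, and $\hat R_K=1$ in the interior of $K$.

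We use the following basic facts (see [EG, §2] or [W]), all of which are also assumed in [K].

* On compact sets, capacity is finite, monotone and subadditive. For $Q_r=\{|z|\le r\}$ we have $\operatorname{cap}(Q_r)=r^d\operatorname{cap}(Q_1)$.
* Outside $K$, the function $\hat R_K$ is caloric and equals $R_K$. Everywhere, $\hat R_K=\Gamma*\mu_K$, where $\mu_K\ge0$ is supported on $K$ and has mass $\operatorname{cap}(K)$.
* Call $u$ an *upper function* for $\varphi$ if it is supercaloric and bounded below in $\Omega$, and $\liminf u\ge\varphi$ at each boundary point. If $u_1,u_2$ are upper functions for $\varphi,-\varphi$ respectively, then $-u_2\le H_\varphi\le u_1$.

### Notation

From now on $z_0=0$. Put
$$G(z)=\Gamma(-z),\qquad\lambda_j=(4\pi)^{-d/2}2^{jd/2},\qquad B_j=\overline{\mathcal E(0,2^{-j})},\qquad\mathcal A_j=\mathcal A(0,2^{-j}).$$
On $B_j\setminus\{0\}$ we have $G\ge\lambda_j$. This means that $-2^{-j}\le t<0$ and $|x|^2\le2d|t|\log(2^{-j}/|t|)$. Since $\log s\le\sqrt s$,
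$$|z|^2\le2d\,(2^{-j}|t|)^{1/2}\le 2d\,2^{-j}\qquad\text{for }z=(t,x)\in B_j.\tag{3}$$

For $t<0$, the measure $G(t,x)\,dx$ has mass one. We write
$$\langle f\rangle=\int_{\mathbb R^d}f\,G(t,x)\,dx,\qquad b=\frac{x}{2|t|}.$$
All gradients are taken in $x$. Direct differentiation gives
$$\nabla G=-bG,\qquad-\partial_tG=\Delta G=\Big(|b|^2-\frac d{2|t|}\Big)G.\tag{4}$$
Let $C_b^\infty$ denote the smooth functions that are bounded together with each of their derivatives.

### Two elementary lemmas

**Lemma 1** (Gaussian Poincaré and Hardy inequalities). *For fixed $t<0$ and $f\in C_b^\infty(\mathbb R^d)$,*
$$\langle f^2\rangle-\langle f\rangle^2\le2|t|\,\langle|\nabla f|^2\rangle,\qquad\langle|b|^2f^2\rangle\le4\langle|\nabla f|^2\rangle+\frac d{|t|}\langle f^2\rangle .$$

*Proof.* Let $T=|t|$ and $\Phi(s)=e^{s\Delta}\big[(e^{(T-s)\Delta}f)^2\big](0)$. Then $\Phi(T)-\Phi(0)=\langle f^2\rangle-\langle f\rangle^2$. By Jensen's inequality,
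$$\Phi'(s)=2e^{s\Delta}\big[|e^{(T-s)\Delta}\nabla f|^2\big](0)\le2\langle|\nabla f|^2\rangle .$$
This proves the first inequality. For the second, use $bG=-\nabla G$ and integrate by parts:
$$\langle|b|^2f^2\rangle=\langle\operatorname{div}(f^2b)\rangle=\langle2f\,b\cdot\nabla f\rangle+\frac d{2|t|}\langle f^2\rangle .$$
Now use $2f\,b\cdot\nabla f\le\frac12|b|^2f^2+2|\nabla f|^2$. ∎

**Lemma 2** (test functions bound capacity). *Let $\psi$ be a $C^2$ function with compact support on the closed half-space $\{t\le\tau\}$. It need not vanish at $t=\tau$. If $\psi\ge1$ on a compact set $E\subset\{t\le\tau\}$, then*
$$\operatorname{cap}(E)\le\int_{\mathbb R^d}\psi(\tau,x)\,dx+\iint_{t<\tau}(-P\psi)_+ .$$

*Proof.* Let $f=(P\psi)_+\mathbf 1_{\{t<\tau\}}$. By Duhamel's formula, $\Gamma*f\ge\psi$ on $\{t\le\tau\}$. Thus $\Gamma*f$ is admissible for $E$, and $\Gamma*\mu_E=\hat R_E\le\Gamma*f$ everywhere. Integrating this inequality over the hyperplane $\{t=\tau+1\}$ gives
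$$\operatorname{cap}(E)\le\iint f=\iint_{t<\tau}P\psi+\iint_{t<\tau}(-P\psi)_+ .$$
The first integral on the right equals $\int\psi(\tau,x)\,dx$. ∎

## 3. The main estimate

**Proposition.** *Let $K$ be compact, let $n\in\mathbb Z$, and let $z_*\notin K$ satisfy $|z_*|^2\le2^{-n}$. Then*
$$1-\hat R_K(z_*)\le Ce^{-cS},\qquad\text{where}\quad S=\sum_{1\le j\le n}\lambda_j\operatorname{cap}(K\cap B_j).$$

*Proof.* It suffices to prove $v(z_*)\le Ce^{-cS}$ whenever
$$v\in C_b^\infty(\mathbb R^{d+1}),\qquad0\le v\le1,\qquad Pv\le0,\qquad v=0\text{ on }K.\tag{5}$$
Indeed, let $u$ be admissible for $K$ and let $\varepsilon>0$. By lower semicontinuity, $(1+\varepsilon)u$ is admissible for some compact neighborhood $F$ of $K$ with $z_*\notin F$. Sufficiently fine mollifications of $1-\hat R_F$ satisfy (5). Their values at $z_*$ tend to $1-\hat R_F(z_*)\ge1-(1+\varepsilon)u(z_*)$. Letting $\varepsilon\to0$ and taking the infimum over $u$ gives the Proposition.

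So let $v$ satisfy (5). We may assume $v(z_*)>0$. Put
$$M(t)=\langle v^2\rangle^{1/2}\quad(t<0),\qquad\tau=-2^{1-n}.$$

**Step 1: $M(\tau)$ controls $v(z_*)$.** Write $z_*=(t_*,x_*)$. By Duhamel's formula, $Pv\le0$ and the Cauchy–Schwarz inequality,
$$v(z_*)\le\int\Gamma(t_*-\tau,x_*-y)\,v(\tau,y)\,dy\le M(\tau)\left(\int\frac{\Gamma(t_*-\tau,x_*-y)^2}{G(\tau,y)}\,dy\right)^{1/2}.$$
The last integral is invariant under parabolic scaling, so we may estimate it with $n=0$. Then $\tau=-2$, $1\le t_*-\tau\le3$ and $|x_*|\le1$, and the integrand is at most $Ce^{-|x_*-y|^2/6+|y|^2/8}$. Hence
$$v(z_*)\le CM(\tau).\tag{6}$$

**Step 2: the energy of $1-v/M$.** Since $\partial_tG=-\Delta G$, integration by parts gives
$$(M^2)'=\langle P(v^2)\rangle=2\langle vPv\rangle-2\langle|\nabla v|^2\rangle\le-2\langle|\nabla v|^2\rangle .\tag{7}$$
In particular, $0<M(\tau)\le M(t)\le1$ for $t\le\tau$. On $\{t\le\tau\}$ define
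$$a=-\frac{M'}M\ge0,\qquad w=1-\frac vM\le1 .$$
Then $w=1$ on $K\cap\{t\le\tau\}$. From (7), $Pv\le 0$ and $M\le 1$, respectively, we get
$$\langle|\nabla w|^2\rangle\le a,\qquad-Pw=\frac{Pv+av}{M}\le a(1-w),\qquad\int_{-\infty}^\tau a\,dt\le\log\frac1{M(\tau)}.\tag{8}$$

Since $\langle(v/M)^2\rangle=1$, the mean $\beta=\langle v/M\rangle$ lies in $[0,1]$. The Poincaré inequality for $v/M$ therefore gives
$$\langle w^2\rangle=2(1-\beta)\le2(1-\beta^2)\le4|t|\,a .$$
The Hardy inequality for $w$ now gives $\langle|b|^2w^2\rangle\le(4+4d)a$. Consequently,
$$g:=a+|\nabla w|^2+|b|^2w^2\qquad\text{satisfies}\qquad\iint_{t<\tau}g\,G\le(4d+6)\log\frac1{M(\tau)}.\tag{9}$$

**Step 3: the test functions.** Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. On $\{t\le\tau\}$ put
$$\chi_j=\chi(G/\lambda_j),\qquad\psi_j=w_+^3\,\chi_j .$$
The cube makes $\psi_j$ a $C^2$ function. We have $0\le\psi_j\le1$, and $\psi_j=1$ on $K\cap B_j\cap\{t\le\tau\}$. The support of $\psi_j$ lies in the compact set
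$$D_j=\{t\le\tau,\ 2G\ge\lambda_j\}.$$

Write $s=G/\lambda_j$. By (4) and $\chi'\ge0$,
$$|\nabla\chi_j|=s\chi'(s)|b|\le C|b|,\qquad-P\chi_j=2s\chi'(s)\Big(|b|^2-\frac d{2|t|}\Big)+s^2\chi''(s)|b|^2\le C|b|^2 .$$
Also $w_+\le1$, and (8) gives $-Pw\le a$ wherever $w\ge0$. Therefore
$$\begin{aligned}-P\psi_j&=\big(3w_+^2(-Pw)+6w_+|\nabla w|^2\big)\chi_j+6w_+^2\,\nabla w\cdot\nabla\chi_j+w_+^3(-P\chi_j)\\&\le C\big(a+|\nabla w|^2+|b||w||\nabla w|+|b|^2w^2\big)\mathbf 1_{D_j}\\&\le Cg\,\mathbf 1_{D_j}.\end{aligned}\tag{10}$$
Lemma 2 now yields
$$\operatorname{cap}\big(K\cap B_j\cap\{t\le\tau\}\big)\le\int\mathbf 1_{D_j}(\tau,x)\,dx+C\iint_{t<\tau}g\,\mathbf 1_{D_j}.\tag{11}$$

**Step 4: summation.** The $\lambda_j$ form a geometric sequence, so
$$\sum_j\lambda_j\mathbf 1_{D_j}\le\frac{2G}{1-2^{-d/2}}\le7G.\tag{12}$$
Multiply (11) by $\lambda_j$ and sum over $j$. By (12) and (9),
$$\sum_{1\le j\le n}\lambda_j\operatorname{cap}\big(K\cap B_j\cap\{t\le\tau\}\big)\le7+C\iint_{t<\tau}g\,G\le7+C\log\frac1{M(\tau)}.$$

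It remains to account for the tips $B_j\cap\{t\ge\tau\}$. By (3), such a tip lies in $Q_r$ with $r=C2^{-(j+n)/4}$. Hence
$$\sum_{1\le j\le n}\lambda_j\operatorname{cap}\big(B_j\cap\{t\ge\tau\}\big)\le C\sum_{j\le n}2^{(j-n)d/4}\le C.$$
By subadditivity, $S\le C+C\log(1/M(\tau))$. Thus $M(\tau)\le Ce^{-cS}$, and (6) completes the proof. ∎

## 4. Proof of the Theorem

By (3), each term of the Wiener series is at most a constant $\kappa=\kappa(d)>0$.

**Proof of (1).** Fix $m\ge1$. Put $r=2^{-m/2}$ and $K=Q_{\theta r}\setminus\Omega$, where $0<\theta\le\frac12$. Since $\Gamma(z)\le C|z|^{-d}$, for $|z|\ge r$ we have
$$\hat R_K(z)=\Gamma*\mu_K(z)\le Cr^{-d}\operatorname{cap}(Q_{\theta r})\le C\theta^d .$$
Fix $\theta=\theta(d)$ so that the right side is at most $\frac12$. The function
$$U=\omega_\varphi(r)+4\|\varphi\|_\infty(1-\hat R_K)$$
is bounded and caloric in $\Omega$. It is at least $\omega_\varphi(r)$ everywhere, and at least $2\|\varphi\|_\infty$ outside $Q_r$. So $U\pm\varphi(0)$ is an upper function for $\pm\varphi$, and
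$$|H_\varphi-\varphi(0)|\le U\quad\text{in }\Omega.\tag{13}$$

By (3), there is an integer $h=h(d)\ge0$ such that $B_j\subset Q_{\theta r}$ for $j\ge m+h$. For these $j$ we have $\mathcal A_j\setminus\Omega\subset K\cap B_j$. Hence, for every integer $n$,
$$\sum_{1\le j\le n}2^{jd/2}\operatorname{cap}(K\cap B_j)\ge(\mathscr W_n-\mathscr W_{m-1})_+-h\kappa .$$
If $z\in\Omega$, then $z\notin K$ and $|z|^2\le2^{-N(z)}$. The Proposition with $n=N(z)$ gives
$$1-\hat R_K(z)\le Ce^{-c(\mathscr W_{N(z)}-\mathscr W_{m-1})_+}.$$
Together with (13), this proves (1).

**Proof of (2) and of sufficiency.** Write $W=\mathscr W_{N(z)}$ and take $m=1+\lfloor W/(2\kappa)\rfloor$ in (1). Then
$$\mathscr W_{m-1}\le\kappa(m-1)\le W/2,\qquad2^{-m/2}\le2^{-W/(4\kappa)}.$$
This gives (2), after decreasing $c$. If $\mathscr W_n\to\infty$, the right side of (2) tends to $0$ as $z\to0$, so $0$ is regular.

**Proof of necessity.** Suppose that $0$ is regular. For $r>0$, let $K=Q_r\setminus\Omega$ and $\varphi(\zeta)=(1-|\zeta|/r)_+$. Every function admissible for $K$ is an upper function for $\varphi$, so $R_K\ge H_\varphi$ in $\Omega$. Also $R_K=1$ on $K$. Thus $R_K(z)\to1$ as $z\to0$, and so $\hat R_K(0)=1$.

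Fix $J\ge1$. The set $\{G>\lambda_J\}$ is covered by the annuli $\mathcal A_j$ with $j\ge J$, and $G\le\lambda_{j+1}$ on $\mathcal A_j$. The restriction of $\mu_K$ to $\mathcal A_j$ has potential at most $1$, so $\mu_K(\mathcal A_j)\le\operatorname{cap}(\mathcal A_j\setminus\Omega)$. Therefore
$$1=\hat R_K(0)=\int G\,d\mu_K\le\lambda_J\operatorname{cap}(Q_r)+\sum_{j\ge J}\lambda_{j+1}\operatorname{cap}(\mathcal A_j\setminus\Omega).$$
Letting $r\to0$ shows that every tail of the Wiener series is at least $(2\pi)^{d/2}$. Hence the series diverges. ∎
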